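\documentclass[a4paper,twoside]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\newcommand{\bdy}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\xh}{\hat{x}}
\newcommand{\Bpp}{B^\theta_{p,p}}
\newcommand{\Nw}{\dot N^{1,p}_w}

\begin{document}

\title{Trace spaces on trees are determined by balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
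{\bf Abstract.}
We consider first-order Sobolev spaces on locally finite trees with arbitrary
weights, and Besov spaces on the boundary with respect to an arbitrary measure
of full support. For $1\le p<\infty$, we show that the trace space is a
prescribed Besov space if and only if the two norms are comparable on
characteristic functions of balls, and we find the optimal dependence on the
constants. Separate criteria are given for the trace and extension inequalities.
Testing on balls also decides when a quasisymmetry between boundaries of trees of
bounded degree induces an isomorphism of such spaces. For regular trees, we
determine the exact range of exponents for which power quasisymmetries act
boundedly between Besov spaces.}

\bigskip
\noindent{\small \emph{Key words and phrases}:
Besov space, Cantor set, capacity, Carleson embedding, flow, Newtonian space,
quasisymmetry, testing condition, trace, tree, ultrametric.}

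\medskip
\noindent{\small Mathematics Subject Classification (2020):
Primary: 46E35; Secondary: 30L10, 31C20, 31E05.}

\section{Introduction}

A compact ultrametric space contains no nonconstant curves, and so has no
useful upper gradients of its own. It is, however, the boundary of a tree, and
its Besov spaces can be studied through Sobolev spaces on that tree, in the
spirit of Jonsson--Wallin~\cite{JW}. This approach was developed for
$1\le p<\infty$ by Bj\"orn--Bj\"orn--Gill--Shanmugalingam~\cite{BBGS}. For the
regular $K$-ary tree $X$ with length element $e^{-\eps|x|}\,d|x|$ and measure
$e^{-\beta|x|}\,d|x|$, they proved in \cite[Theorem~6.5]{BBGS} that
\begin{equation}\label{eq-BBGS}
 \Tr N^{1,p}(X)=\Bpp(\bdy X),\quad\text{provided that }
 \theta=1-\frac{\beta-\log K}{p\eps}\in(0,1).
\end{equation}
Our aim is to decide exactly when such an identity holds, with no regularity
assumptions on the tree, its weights or the boundary measure, and to give
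equally precise forms of the invariance results derived from it in~\cite{BBGS}.

Further sufficient conditions have been found since. Koskela--Wang~\cite{KW}
allowed logarithmic factors in the weight, and
Bj\"orn--Bj\"orn--Shanmugalingam~\cite{BBS} extended \eqref{eq-BBGS} to
hyperbolic fillings of doubling spaces. The existence of traces for radial
weights was characterized by Koskela--Nguyen--Wang~\cite{KNW}. For $p=2$ and
general weights, the trace energy was computed by Kigami~\cite{Ki}. Very
recently, Yang--Yuan--Zhao~\cite{YYZ} and Jiang--Luli~\cite{JL} constructed
uniformly bounded linear extension operators on all finite weighted trees for
$1<p<\infty$, settling a problem of Fefferman--Klartag~\cite{FK}. Section~2
of~\cite{YYZ} also expresses the trace norm as a Besov type norm built from the
equilibrium measure and potential of the weight. Such formulas do not directly
tell whether the trace space is a \emph{given} Besov space. For instance,
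doubling the weight on all left edges of the binary tree does not change the
trace space in \eqref{eq-BBGS}, but makes the equilibrium measure singular.

In the first part of the paper we answer this question. Let $\|\cdot\|_w$ be the
trace norm given by an arbitrary weight $w$ on a locally finite tree. (In this
generality we normalize Sobolev functions by their value at the root, see
Remark~\ref{rem-metric}.) Let $\|\cdot\|_{\theta,p}$ be the norm of
$\Bpp(\bdy X)$ with respect to any measure of full support and any ultrametric
whose balls are those of the tree. Theorem~\ref{thm-main} says, for all
$1\le p<\infty$ and $\theta>0$, that \emph{the trace space is $\Bpp(\bdy X)$ if
and only if}
\begin{equation}\label{eq-intro-test}
 A_2^{-1}\|\one_B\|_{\theta,p}\le\|\one_B\|_w\le A_1\|\one_B\|_{\theta,p}
 \quad\text{for all balls }B\subset\bdy X
\end{equation}
and some constants $A_1$ and $A_2$. Here $\|\one_B\|_w^p$ is the capacity
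between $B$ and its complement, and is given by the series and parallel laws.
More precisely, \eqref{eq-intro-test} implies that
\[
 \|f\|_w\le CA_1^pA_2^{p-1}\|f\|_{\theta,p}\quad\text{and}\quad
 \|f\|_{\theta,p}\le CA_2^pA_1^{p-1}\|f\|_w,
\]
with $C$ depending only on $p$ and $\theta$. The exponents are optimal. In
particular, for $p>1$ each of these estimates needs \emph{both} halves of
\eqref{eq-intro-test}. Theorem~\ref{thm-one-sided} characterizes each estimate
on its own, by testing with one explicit flow for every ball.

In the second part we turn to quasisymmetric maps $\phi:\bdy X\to\bdy Y$.
Between Ahlfors $Q$-regular spaces such maps preserve $B^{Q/p}_{p,p}$, see
Bourdon--Pajot~\cite{BP} and Koskela--Yang--Zhou~\cite{KYZ}. Sufficient
conditions for other smoothness exponents are given in
\cite[Theorem~8.3]{BBGS} and, for biH\"older maps, in
Huang--Wang--Wang--Xu~\cite{HWWX}. For trees of bounded degree, with arbitrary
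weights or boundary measures, we prove in Theorem~\ref{thm-qs} that $\phi$
induces an isomorphism as soon as $\phi$ and $\phi^{-1}$ act boundedly on
characteristic functions of balls. This fails for general homeomorphisms.

Finally, Theorem~\ref{thm-range} lists all exponents for which every power
quasisymmetry of a given nondegenerate type between boundaries of regular trees
maps $B^{\theta_Y}_{p_Y,p_Y}$ boundedly into $B^{\theta_X}_{p_X,p_X}$. The case
$p_X=p_Y$ shows that the condition in \cite[Theorem~8.3]{BBGS} is sharp. When
$p_X<p_Y$, one segment on the boundary of the range belongs to it exactly when
the two branching numbers are not powers of the same integer. A related problem
for quasiconformal maps in $\mathbb{R}^n$ was studied by Oliva--Prats~\cite{OP}.

The main work is done in Section~\ref{sect-flows}, on flows in finite trees. Its
new ingredients are a packing inequality for capacities (Lemma~\ref{lem-pack})
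and a decomposition which removes the dependence on the root
(Lemma~\ref{lem-comb}). They are combined with the dyadic Carleson embedding
theorem. For testing conditions of this kind on trees, see also
Arcozzi--Rochberg--Sawyer~\cite{ARS}.

\section{Notation and preliminaries}

We let $1\le p<\infty$, and $q=p/(p-1)$ if $p>1$. The symbols $\lesssim$ and
$\simeq$ denote inequality and equality up to multiplicative constants. For
numbers $\ga_e$ indexed by edges, we put $\ga(Z)=\sum_{e\in Z}\ga_e$.

Let $X$ be a tree with root $0$, in which every vertex has finitely many
children, and at least one. The level of a vertex $x$ is $|x|$, its parent is
$\xh$, and $y\ge x$ means that $y$ is $x$ or a descendant of $x$. We give the
root an extra parent $*$, call the enlarged tree $X^*$, and use $x$ also as the
name of the edge $[\xh,x]$. The boundary $\bdy X$ is the set of rays from $0$,
and the \emph{ball} $B_x$ consists of the rays through $x$. Let $\cS_n$ be the
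span of $\{\one_{B_x}:|x|\le n\}$. Then $\cS=\bigcup_n\cS_n$ is the space of
locally constant functions.

Fix a Borel probability measure $\nu$ on $\bdy X$ with $\nu(B_x)>0$ for all $x$,
and a function $\delta$ on $X$ which decreases strictly from $\delta(0)=1$ to $0$
along every ray. The value of $\delta$ at the last common vertex of two rays
defines an ultrametric. Its open balls of radius $t\le1$ are the sets $B_x$ with
$\delta(x)<t\le\delta(\xh)$. The choice $\delta(x)=e^{-\eps|x|}$ gives a
\emph{visual metric}. In the \emph{regular case}, every vertex has $K\ge2$
children, the metric is visual and $\nu(B_x)=K^{-|x|}$. The dimension of
$\bdy X$ is then $Q=(\log K)/\eps$.

For $\theta>0$, the Besov space $\Bpp(\bdy X)$ is defined by the norm
\[
 \|f\|_{\theta,p}^p=\|f\|_p^p+\int_0^\infty\frac{E_p(f,t)^p}{t^{\theta p}}\frac{dt}{t},
 \quad
 E_p(f,t)^p=\int_{\bdy X}\int_{B(\zeta,t)}
   \frac{|f(\zeta)-f(\xi)|^p}{\nu(B(\zeta,t))}\,d\nu(\xi)\,d\nu(\zeta),
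\]
where $\|\cdot\|_p$ is the norm in $L^p(\nu)$. Let $P_tf(\zeta)$ be the mean of
$f$ over $B(\zeta,t)$. As $P_t$ is a conditional expectation,
\begin{equation}\label{eq-Pt}
 \|f-P_tf\|_p\le E_p(f,t)\le2\|f-g\|_p
 \quad\text{if $g$ is constant on balls of radius $t$}.
\end{equation}
In particular $E_p(f,t)\simeq\|f-P_tf\|_p$. In the regular case this gives
$\|\one_{B_x}\|^p_{\theta,p}\simeq e^{-\eps|x|(Q-\theta p)}$.

A \emph{weight} is a family of numbers $0<w_x<\infty$, $x\in X$. The space
$\Nw(X)$ consists of the functions $u$ on the vertices for which
\[
 \|u\|_{\Nw}^p=\sum_{x\in X}w_x|u(x)-u(\xh)|^p<\infty,\quad\text{where }u(*)=0.
\]
We say that $u$ \emph{has a trace} $\Tr u$ if it has a finite limit along
$\nu$-a.e.\ ray. The \emph{trace norm} is
\[
 \|f\|_w=\inf\{\|u\|_{\Nw}:\Tr u=f\ \nu\text{-a.e.}\},
\]
and the \emph{trace space} consists of those $f$ for which it is finite.

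\begin{remark}\label{rem-metric}
Suppose that the edges are intervals with length element $ds$ and measure
$\varrho\,ds$, where $\varrho$ and $1/\varrho$ are bounded on each edge. The
least $p$-energy of a unit increment along $[\xh,x]$ is
$w_x=(\int_{[\xh,x]}\varrho^{1-q}\,ds)^{1-p}$, or the essential infimum of
$\varrho$ if $p=1$. With $w_0=1$, the norm $\|\cdot\|_w$ is therefore the trace
norm for $(|u(0)|^p+\int g_u^p\varrho\,ds)^{1/p}$, where $g_u$ is the minimal
upper gradient. The latter is equivalent to the norm of the Newtonian space
$N^{1,p}(X)$ whenever $X$ has finite measure and supports a global
$(p,p)$-Poincar\'e inequality. This is so in \eqref{eq-BBGS}, where
$w_x\simeq e^{(p\eps-\beta)|x|}=e^{-\eps|x|(Q-\theta p)}$.
\end{remark}

\section{Flows on finite trees}\label{sect-flows}

\emph{In this section $p>1$, and all implicit constants depend only on the
exponents.}

\medskip

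A \emph{network} is a finite tree $T$ whose edges have resistances $r_e>0$. Its
\emph{leaves} are the vertices of degree one. A \emph{flow} $\la$ is an
antisymmetric function on the directed edges which satisfies Kirchhoff's law at
all vertices but the leaves. Its energy is
\[
 D(\la)=\sum_er_e|\la(e)|^q.
\]
For a function $f$ on the leaves, let $\la(f)$ be the sum of its values, each
multiplied by the flow into that leaf. The flows form the annihilator of the
increments $du$ of functions $u$ vanishing on the leaves. Hence, by duality,
\begin{equation}\label{eq-dual}
 \min_u\Bigl(\sum_er_e^{1-p}|du(e)|^p\Bigr)^{1/p}
 =\max_{\la\ne0}\frac{\la(f)}{D(\la)^{1/q}},
\end{equation}
where $u$ runs over the extensions of $f$ to all vertices.

For a directed edge $e$, let $T_e$ consist of $e$ and the edges beyond it. Among
the flows with $\la(e)=1$ there is a unique one, $\la_e$, of least energy. It
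minimizes the energy on $T_e$ and the energy outside $T_e$ separately. We call
these minima $\rho(e)$ and $\sigma(e)$, and put
\[
 R(e)=D(\la_e)=\rho(e)+\sigma(e)\ge r_e\quad\text{and}\quad\ga_e=R(e)^{1-p}.
\]
Neither $R(e)$ nor $\ga_e$ depends on the direction of $e$, and
$\ga_e^q=R(e)^{-p}$.

Let $G$ be a nonempty connected set of vertices containing no leaf. Keep only
the edges meeting $G$. Call those with just one end in $G$ \emph{terminal}, and
give each terminal edge $e$, directed away from $G$, the new resistance
$\rho(e)$. The resulting network is a \emph{reduction} of $T$. Flows on $T$
restrict to it without increase of energy, and its flows extend to $T$ with the
same energy. Thus $R$, $\ga$ and $\la_e$ are unchanged by reduction. So is
\eqref{eq-dual}, if $f$ is constant beyond each terminal edge.

We \emph{root} a network by directing all edges away from a chosen leaf. We can
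then speak of parents, children and siblings of edges. Let $\mu$ be the flow
$\la_e$ of the first edge, and set
\[
 h(e)=\mu(e)^{q-1}\rho(e)\quad\text{and}\quad H(e)=\mu(e)^{q-1}R(e).
\]
Parts (a) and (b) of the next lemma are familiar properties of equilibrium
measures, cf.\ Arcozzi--Levi~\cite{AL} and \cite{JL}, \cite{YYZ}.

\begin{lem}\label{lem-h}
In a rooted network the following hold.
\begin{enumerate}
\item $\mu>0$, and $\la_e=\mu/\mu(e)$ on $T_e$.
\item $h(e)=\sum_{g\in\Pi}r_g\mu(g)^{q-1}$ for every path $\Pi$ beginning with
$e$ and ending at a leaf. Hence $h$ decreases along paths and is the same on
siblings.
\item $H\ge h$, $H$ is nonincreasing along paths, and $\ga_e=\mu(e)H(e)^{1-p}$.
\end{enumerate}
\end{lem}

\begin{proof}
A minimizing flow through $e$ splits among the children $g$ of $e$ in proportion
to $\rho(g)^{1-p}$, and
\begin{equation}\label{eq-series}
 \rho(e)=r_e+\Bigl(\sum_g\rho(g)^{1-p}\Bigr)^{1-q},
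\end{equation}
while $\rho(e)=r_e$ if $e$ has no children. This gives (a), and also
$h(g)=h(e)-r_e\mu(e)^{q-1}$, which implies (b). Sending the flow to $g$ through
$e$ shows that $\sigma(g)\le r_e+\sigma(e)$. Thus
$H(g)\le h(g)+\mu(e)^{q-1}(r_e+\sigma(e))=H(e)$. The rest of (c) follows from
the definitions.
\end{proof}

A \emph{section} for a directed edge $e$ is a set $Z\subset T_e$ containing
exactly one edge of each path which begins with $e$ and ends at a leaf. We write
$[e,z]$ for the path from $e$ to $z$, both included, and
$[e,Z]=\bigcup_{z\in Z}[e,z]$.

\begin{lem}\label{lem-pack}
If $Z$ is a section for $e$, then
\[
 \ga_e\le\ga(Z)\quad\text{and}\quad\sum_{g\in[e,Z]}r_g\ga_g^q\le q\,\ga(Z).
\]
\end{lem}

\begin{proof}
Root $T$ at a leaf behind $e$. For $g\in[e,Z]$ we have
$\mu(g)=\sum_{z\in Z\cap T_g}\mu(z)$. The first inequality thus follows from
Lemma~\ref{lem-h}(c). Moreover,
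\[
 \sum_{g\in[e,Z]}r_g\ga_g^q
 =\sum_{z\in Z}\mu(z)\sum_{g\in[e,z]}\frac{r_g\mu(g)^{q-1}}{H(g)^p}.
\]
The intervals $(h(g)-r_g\mu(g)^{q-1},h(g)]\subset(0,\infty)$, $g\in[e,z]$, are
disjoint, and $H(g)\ge\max\{t,H(z)\}$ for $t$ in the interval belonging to $g$.
So the inner sum is at most
\[
 \int_0^\infty\max\{t,H(z)\}^{-p}\,dt=qH(z)^{1-p}=\frac{q\ga_z}{\mu(z)}.\qedhere
\]
\end{proof}

Next comes the Carleson embedding theorem in the form we need.

\begin{lem}\label{lem-Carl}
Let $T$ be rooted, $q\le q_0<\infty$ and $s_e\ge0$. Assume that
\[
 \sum_{g\in T_e}s_g\mu(g)^{q_0}\le A^{q_0}(\mu(e)h(e))^{q_0/q}
 \quad\text{whenever }s_e>0.
\]
Then $(\sum_es_e|\la(e)|^{q_0})^{1/q_0}\lesssim AD(\la)^{1/q}$ for all flows $\la$.
\end{lem}

\begin{proof}
Let $\omega$ be the measure with mass $r_e\mu(e)^q$ at $e$, and let
$\psi=\la/\mu$, so that $D(\la)=\|\psi\|^q_{L^q(\omega)}$. Decomposing $\la$
into paths and using Lemma~\ref{lem-h}(b), we get
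\[
 \int_{T_e}\psi\,d\omega=\sum_{g\in T_e}\la(g)r_g\mu(g)^{q-1}=\la(e)h(e).
\]
In particular $\omega(T_e)=\mu(e)h(e)$, and $\psi(e)$ is the $\omega$-mean of
$\psi$ over $T_e$. The sets $T_e$ are nested or disjoint, so the associated
maximal operator $M$ has norm at most $p$ on $L^q(\omega)$. The first edges $e$
with $s_e>0$ and $|\psi(e)|>t$ give disjoint sets $T_e\subset\{M\psi>t\}$, which
cover all such edges. Therefore
\[
 \sum_es_e|\la(e)|^{q_0}
 \le A^{q_0}\int_0^\infty q_0t^{q_0-1}\omega(\{M\psi>t\})^{q_0/q}\,dt
 \le\frac{q_0}{q}A^{q_0}\|M\psi\|_{L^q(\omega)}^{q_0},
\]
where the last step uses $t^q\omega(\{M\psi>t\})\le\|M\psi\|^q_{L^q(\omega)}$.
\end{proof}

This lemma involves $\rho$, whereas the quantity visible from the boundary is
$R$, which can be much larger. The following decomposition bridges the gap.

\begin{lem}\label{lem-comb}
For every network $T$ there are rooted networks $T^j$, each equal to $T$ or to a
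reduction of $T$, whose energies $D_j$ and resistances $\rho_j$ satisfy the
following.
\begin{enumerate}
\item Every edge $e$ belongs to some $T^j$ in which $R(e)\le4\rho_j(e)$.
\item $\sum_jD_j(\la)\lesssim D(\la)$ for all flows $\la$ on $T$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T^0$ be $T$ with any root, and put $\kappa=R/\rho=H/h$. Call an edge
\emph{heavy} if $\kappa>4$, or if $\kappa>2$ and its parent is heavy. The first
edge has $\kappa=1$. Edges which are not heavy satisfy (a) with $j=0$.

If $e$ and $g$ are siblings, then $\sigma(e)\le\rho(g)$. So $\kappa(e)>2$
implies that $\sigma(g)\le\rho(e)<\sigma(e)\le\rho(g)$, i.e.\ $\kappa(g)<2$. The
heavy edges therefore form disjoint maximal paths. Let $e_1,\ldots,e_k$ be the
$j$th of them, let $e_0$ be the parent of $e_1$, and let $G_j$ consist of the
initial vertices of $e_1,\ldots,e_k$. The sets $G_j$ are disjoint. Define $T^j$
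as the reduction given by $G_j$, rooted at the final vertex of $e_k$. The edges
$e_1,\ldots,e_k$ are reversed in $T^j$, and so $\rho_j\ge\sigma>R/2$ on them.
This proves (a).

The set $S_j$ of terminal edges of $T^j$ consists of $e_0$, $e_k$ and the
siblings of $e_1,\ldots,e_k$. The resistance of $e_0$ in $T^j$ is at most
$R(e_0)\le4\rho(e_0)$, and that of any other $g\in S_j$ is $\rho(g)$. Hence
\begin{equation}\label{eq-sumDj}
 \sum_{j\ge0}D_j(\la)\le2D(\la)+4\sum_{j\ge1}\sum_{g\in S_j}\rho(g)|\la(g)|^q.
\end{equation}

Consider a path $\Pi$ from the root to a leaf. If it meets $S_j$, it does so in
exactly two edges: it enters $G_j$ through $e_0$ and exits through some $g$.
Suppose that it next enters $G_{j'}$, and let $e_0'$, $e_1'$ and $g'$ be the
corresponding edges. If $g\ne e_k$, put $g^+=g$. If $g=e_k$, then $g\ne e_0'$
since $e_0'$ is not heavy, and we let $g^+$ be the edge after $g$ on $\Pi$. In
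both cases $\kappa(g^+)\le2$ and $e_0'\in T_{g^+}$. Thus $h(e_0')\le h(g)$ and
\[
 4h(g')\le4h(e_1')<H(e_1')\le H(g^+)\le2h(g^+)\le2h(g).
\]
It follows that on the part of $\Pi$ beginning with a given edge $e$, the values
of $h$ add up to at most $2h(e)$ over the exits, and to at most $3h(e)$ over the
entries. Since $\rho\mu^q=h\mu$, decomposing $\mu$ into paths gives
\[
 \sum_{j\ge1}\sum_{g\in S_j\cap T_e}\rho(g)\mu(g)^q\le5\mu(e)h(e).
\]
Lemma~\ref{lem-Carl} and \eqref{eq-sumDj} now yield (b).
\end{proof}

We obtain two embedding results. The first is a converse to
Lemma~\ref{lem-pack}. Note that its hypothesis involves the network only through
$\ga$.

\begin{prop}\label{prop-pack}
Let $m_e\ge0$ satisfy $m([e,Z])\le A\ga(Z)$ for all directed edges $e$ and all
sections $Z$ for $e$. Then
\[
 \sum_em_e\ga_e^{-q}|\la(e)|^q\lesssim AD(\la)\quad\text{for all flows }\la.
\]
\end{prop}

\begin{proof}
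The hypothesis passes to the networks $T^j$ of Lemma~\ref{lem-comb}. Fix one of
them, and drop the index $j$ from $\rho$, $\mu$ and $h$. If $0<t<h(e)$, then
$\{g\in T^j_e:h(g)>t\}=[e,Z]$ for a section $Z$, because $h$ is the same on
siblings. By Lemma~\ref{lem-h}(c), $\ga(Z)\le\mu(e)t^{1-p}$. As
$\rho^p\mu^q=h^p$, we obtain
\[
 \sum_{g\in T^j_e}m_g\rho(g)^p\mu(g)^q=\sum_{g\in T^j_e}m_gh(g)^p
 \le\int_0^{h(e)}pt^{p-1}A\mu(e)t^{1-p}\,dt=pA\mu(e)h(e).
\]
Lemma~\ref{lem-Carl} shows that
$\sum_{e\in T^j}m_e\rho_j(e)^p|\la(e)|^q\lesssim AD_j(\la)$. Sum over $j$ and
use Lemma~\ref{lem-comb}, recalling that $\ga_e^{-q}=R(e)^p$.
\end{proof}

\begin{prop}\label{prop-test}
Let $q\le q_0<\infty$ and $s_e\ge0$. If
$(\sum_gs_g|\la(g)|^{q_0})^{1/q_0}\le AD(\la)^{1/q}$ for each of the flows
$\la=\la_e$, then the same holds for all flows, with a constant $\lesssim A$.
\end{prop}

\begin{proof}
Assign every edge to one $T^j$ as in Lemma~\ref{lem-comb}(a). Let $s^j=s$ on the
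edges assigned to $T^j$, and $s^j=0$ elsewhere. If $s^j_e>0$, then
$D(\la_e)\le4\rho_j(e)$. By Lemma~\ref{lem-h}(a), $s^j$ thus satisfies the
hypothesis of Lemma~\ref{lem-Carl} in $T^j$, with the constant $4^{1/q}A$. Hence
\[
 \sum_es_e|\la(e)|^{q_0}\lesssim A^{q_0}\sum_jD_j(\la)^{q_0/q}
 \lesssim A^{q_0}D(\la)^{q_0/q}.\qedhere
\]
\end{proof}

\section{Besov functions on $\bdy X$}

\emph{In this section $X$, $\nu$ and $\delta$ are arbitrary, and the implicit
constants depend only on $p$ and $\theta$.}

\medskip

We first realize the Besov norm by one particular weight $b$. For $p=1$ let
$b_x=\|\one_{B_x}\|_{\theta,1}$. For $p>1$ let $b_0=1$ and
\begin{equation}\label{eq-b}
 b_x=\nu(B_x)(\delta(\xh)^{\theta q}-\delta(x)^{\theta q})^{1-p},\quad x\ne0.
\end{equation}
In the regular case $b_x\simeq e^{-\eps|x|(Q-\theta p)}$, with constants that
also depend on $K$ and $\eps$. For $p>1$, the following proof is the averaging
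argument of \cite[Section~2]{YYZ}, adapted to infinite trees.

\begin{prop}\label{prop-model}
The space $\cS$ is dense in $\Bpp(\bdy X)$, and for $f\in\cS$,
\[
 \|f\|_{\theta,p}^p\simeq\inf\Bigl\{\sum_xb_x|c_x|^p:
   f=\sum_xc_x\one_{B_x}\text{ is a finite sum}\Bigr\}.
\]
\end{prop}

\begin{proof}
We have $(I-P_t)(f-P_sf)=f-P_{\min\{s,t\}}f$. The $L^p$-norm of this function is
at most $2\|f-P_tf\|_p$ and tends to $0$ as $s\to0$. By dominated convergence,
$P_sf\to f$ in $\Bpp(\bdy X)$, which proves the density.

For $p=1$, the bound $\lesssim$ is the triangle inequality. Conversely, write
$f\in\cS$ as $P_2f+\sum_{k\ge0}(P_{2^{-k}}f-P_{2^{1-k}}f)$. The $k$th term is
constant on each ball $B$ of radius $2^{-k}$, and
$\|\one_B\|_{\theta,1}\lesssim2^{k\theta}\nu(B)$. By \eqref{eq-Pt}, the infimum
is at most a constant times
$\|f\|_1+\sum_k2^{k\theta}\|f-P_{2^{1-k}}f\|_1\lesssim\|f\|_{\theta,1}$.

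Let $p>1$. Replacing $\delta$ by $\delta^{\theta q}$, we may assume that
$\theta=1/q$, so that $\theta p+1=p$. Given a finite sum
$f=\sum_xc_x\one_{B_x}$, let $u$ have the increments $c_x$. For $\xi\in\bdy X$,
let $t\mapsto u_t(\xi)$ be the piecewise linear function which equals $u(x)$ at
$t=\delta(x)$ for each vertex $x$ of $\xi$. Then $u_t$ is constant on balls of
radius $t$, and
\[
 \int_0^1\|\partial_tu_t\|_p^p\,dt=\sum_{x\ne0}b_x|c_x|^p.
\]
By \eqref{eq-Pt}, $E_p(f,t)\le2\int_0^t\|\partial_su_s\|_p\,ds$ for $t\le1$.
Also $E_p(f,t)\le2\|f\|_p\le2|c_0|+2\int_0^1\|\partial_su_s\|_p\,ds$ for all
$t$. Hardy's inequality now gives the bound $\lesssim$.

Conversely, for $f\in\cS$ put $u_t=t^{-1}\int_t^{2t}P_sf\,ds$. Then $u_t=f$ for
small $t$, and $u_{\delta(x)}$ has a constant value $u(x)$ on $B_x$. The
increments $c_x$ of $u$ represent $f$ as a finite sum, with $c_0=\int f\,d\nu$.
Since $t\partial_tu_t=2P_{2t}f-P_tf-u_t$, \eqref{eq-Pt} gives
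$t\|\partial_tu_t\|_p\le8\|f-P_{2t}f\|_p$. H\"older's inequality then yields
\[
 \sum_{x\ne0}b_x|c_x|^p\le\int_0^1\|\partial_tu_t\|_p^p\,dt
 \lesssim\|f\|^p_{\theta,p}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem-limit}
Let $1\le p_0<\infty$, and let $v$ and $w$ be weights.
\begin{enumerate}
\item If $\|\sum_xc_x\one_{B_x}\|_{\theta,p}\le A(\sum_xv_x|c_x|^{p_0})^{1/p_0}$
for all finite sums, then every $u\in\dot N^{1,p_0}_v(X)$ has a trace, and
$\|{\Tr u}\|_{\theta,p}\le A\|u\|_{\dot N^{1,p_0}_v}$.
\item If every $u\in\Nw(X)$ has a trace and $\|f\|_w\le A\|f\|_{\theta,p_0}$ for
$f\in\cS$, then this inequality holds for all $f\in B^\theta_{p_0,p_0}(\bdy X)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $c_x$ be the increments of $u$. By monotone convergence,
$\sum_x|c_x|\one_{B_x}\in L^p(\nu)$, so $\Tr u=\sum_xc_x\one_{B_x}$ exists. The
estimate follows from Fatou's lemma.

(b) Write $f=\sum_kf_k$ with $f_k\in\cS$ and $\sum_k\|f_k\|_{\theta,p_0}$ close
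to $\|f\|_{\theta,p_0}$. Choose almost optimal extensions $u_k$ of $f_k$, with
increments $c^k_x$. The function with increments $\sum_k|c_x^k|$ belongs to
$\Nw(X)$ and thus has a trace. So $\sum_{k,x}c_x^k\one_{B_x}$ converges
absolutely a.e., and $\Tr\sum_ku_k=f$.
\end{proof}

Together, these two results show that the trace space for $b$ is $\Bpp(\bdy X)$,
with
\begin{equation}\label{eq-model}
 \|f\|_b\simeq\|f\|_{\theta,p}.
\end{equation}

\section{Traces of Newtonian functions on general trees}

\emph{In this section $X$, $\nu$ and $\delta$ are arbitrary, except in the
examples.}

\medskip

The following is our main result.

\begin{thm}\label{thm-main}
Let $w$ be a weight, $1\le p<\infty$ and $\theta>0$. Then the following are
equivalent.
\begin{enumerate}
\item Every $u\in\Nw(X)$ has a trace, and the trace space is $\Bpp(\bdy X)$,
with equivalent norms.
\item There are $A_1,A_2>0$ such that for all $x\in X$,
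\[
 A_2^{-1}\|\one_{B_x}\|_{\theta,p}\le\|\one_{B_x}\|_w\le A_1\|\one_{B_x}\|_{\theta,p}.
\]
\end{enumerate}
In this case, with $C$ depending only on $p$ and $\theta$,
\begin{equation}\label{eq-main}
 \|f\|_w\le CA_1^pA_2^{p-1}\|f\|_{\theta,p}\quad\text{and}\quad
 \|f\|_{\theta,p}\le CA_2^pA_1^{p-1}\|f\|_w.
\end{equation}
\end{thm}

Before giving examples and the proof, we connect the trace norm with
Section~\ref{sect-flows}. Let $\bar w_x$ be the infimum of
$\sum_{y\ge x}w_y|u(y)-u(\hat y)|^p$ over all $u$ with $u(\xh)=0$ which tend to
$1$ along $\nu$-a.e.\ ray in $B_x$. Minimizing separately in each subtree, we
see that for $f\in\cS_n$,
\begin{equation}\label{eq-finite}
 \|f\|_w^p=\inf\Bigl\{\sum_{|x|<n}w_x|c_x|^p+\sum_{|x|=n}\bar w_x|c_x|^p:
   f=\sum_{|x|\le n}c_x\one_{B_x}\Bigr\}.
\end{equation}
In particular $\ga_x:=\|\one_{B_x}\|_w^p\le\bar w_x\le w_x$. We call $w$
\emph{nondegenerate} if $\ga_x>0$ for all $x$.

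If $w$ is nondegenerate, $p>1$ and $n\ge1$, let $X_n$ be the network formed by
the edges $x$ of $X^*$ with $|x|\le n$. Its resistances are $w_x^{1-q}$ for
$|x|<n$, and $\bar w_x^{1-q}$ for $|x|=n$. The numbers $\bar w_x^{1-q}$ obey the
recursion \eqref{eq-series}, so $X_n$ is a reduction of $X_{n+1}$. Flows on
$X_n$ correspond to linear functionals on $\cS_n$, through
$\la(x)=\la(\one_{B_x})$. By \eqref{eq-dual} and \eqref{eq-finite},
\begin{equation}\label{eq-dual-X}
 \|f\|_w=\max_{\la\ne0}\frac{\la(f)}{D(\la)^{1/q}},\quad f\in\cS_n.
\end{equation}
Hence $\ga_x=R(x)^{1-p}$, in agreement with the earlier notation.

In the regular case, (b) reads $\ga_x\simeq(\diam B_x)^{Q-\theta p}$. This
allows for weights very far from those in \eqref{eq-BBGS}.

\begin{example}
Consider the regular case with $\theta p\ne Q$. Mark one child of every vertex.
Let $w_x=b_x$ for unmarked $x$, and let $w_x\ge b_x$ be arbitrary for marked
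$x$. Then $\ga_x\gtrsim b_x$ by \eqref{eq-model}, and $\ga_x\le b_x$ for
unmarked $x$. Let $x$ be marked. If $\theta p<Q$, write
$\one_{B_x}=\sum_y\one_{B_y}$ a.e., where $y$ runs over the unmarked children of
the vertices on the marked ray from $x$. If $\theta p>Q$, let $z$ be the nearest
unmarked ancestor of $x$ and write $\one_{B_x}=\one_{B_z}-\sum_y\one_{B_y}$,
where $y$ runs over the siblings of the vertices in $(z,x]$. In both cases a
geometric series gives $\ga_x\lesssim b_x$. So the trace space is $\Bpp(\bdy X)$.
\end{example}

\begin{example}\label{ex-sharp}
We show that \eqref{eq-main} is optimal for $p>1$. Consider the regular case
with $K=2$ and $\theta p=Q$, so that $b_x\simeq1$. Fix a ray
$0=x_0,x_1,\ldots$, and let $E_i$ be the ball $B_{x_i}\setminus B_{x_{i+1}}$.
For large $n$, let $w_{x_i}=n^p$ when $2\le i\le n$, and $w_x=1$ otherwise. Since
$\one_{B_{x_i}}=\one_{B_{x_1}}-\sum_{j=1}^{i-1}\one_{E_j}$, we have
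$1\lesssim\ga_x\le n$. Thus (b) holds with $A_1\simeq n^{1/p}$ and $A_2\simeq1$.

The function $f=\sum_{i=1}^n\one_{B_{x_i}}$ satisfies
$\|f\|^p_{\theta,p}\lesssim n$, and equals $i$ on $E_i$ for $i\le n$. If
$\Tr u=f$, then
\[
 \|u\|^p_{\Nw}\gtrsim n^p\sum_{i=2}^n|u(x_i)-u(x_{i-1})|^p
  +\sum_{i=1}^n|u(x_i)-i|^p\gtrsim n^{p+1}.
\]
Here one uses the first sum if $u$ oscillates by at least $n/4$ on
$x_1,\ldots,x_n$, and the second sum otherwise. Hence
$\|f\|_w\gtrsim A_1^pA_2^{p-1}\|f\|_{\theta,p}$. This persists when $w$ is
multiplied by a constant, so neither exponent can be changed.

For the second estimate in \eqref{eq-main}, let $\mu$ and $h$ belong to this $w$
and the root $*$. Define a new Besov norm by $\nu(B_x)=\mu(x)$ and
$\delta(\xh)^{\theta q}=h(x)/h(x_1)$. The null sets are unchanged and
$h(x_1)\simeq1$, so Lemma~\ref{lem-h}(b) and \eqref{eq-b} give $b\simeq w$. Now
compare this Besov norm with the trace norm of the constant weight $1$.
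\end{example}

Theorem~\ref{thm-main} rests on the following comparison of two weights.

\begin{prop}\label{prop-two}
Let $v$ and $w$ be nondegenerate weights such that
$A_2^{-1}\|\one_{B_x}\|_v\le\|\one_{B_x}\|_w\le A_1\|\one_{B_x}\|_v$ for all
$x$. Then $\|f\|_w\le C(p)A_1^pA_2^{p-1}\|f\|_v$ for all $f\in\cS$.
\end{prop}

\begin{proof}
For $p=1$ this follows from \eqref{eq-finite} for $v$ and the triangle
inequality. Let $p>1$ and $f\in\cS_n$. We work in $X_n$ and use primes for the
quantities belonging to $v$. Put $m_x=r_x'(\ga_x')^q$. By Lemma~\ref{lem-pack},
\[
 m([e,Z])\le q\ga'(Z)\le qA_2^p\ga(Z)
\]
for all sections. Proposition~\ref{prop-pack} therefore gives
\[
 D'(\la)=\sum_xm_x(\ga'_x)^{-q}|\la(x)|^q
 \le A_1^{pq}\sum_xm_x\ga_x^{-q}|\la(x)|^q\lesssim A_1^{pq}A_2^pD(\la),
\]
and the claim follows from \eqref{eq-dual-X}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
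Clearly (a) implies (b). If (b) holds, then $w$ is nondegenerate. By
\eqref{eq-model}, we can apply Proposition~\ref{prop-two} to $w$ and $b$, in
both orders. This gives \eqref{eq-main} for $f\in\cS$. By
Lemma~\ref{lem-limit}(a), all $u\in\Nw(X)$ have traces and the second estimate
holds for all $f$. Lemma~\ref{lem-limit}(b) then extends the first estimate to
all of $\Bpp(\bdy X)$.
\end{proof}

We next characterize the two inclusions separately. For nondegenerate $w$ and
$p>1$, the flows $\la_x$ on the networks $X_n$, $n>|x|$, are restrictions of
each other. Thus $\la_x(y)$ is defined for all $x,y\in X$.

\begin{thm}\label{thm-one-sided}
Let $1<p_0\le p<\infty$ and $q_0=p_0/(p_0-1)$. Let $w$ be a nondegenerate weight
and $v$ any weight. Then the least $A\le\infty$ such that
\begin{equation}\label{eq-synth}
 \Bigl\|\sum_yc_y\one_{B_y}\Bigr\|_w\le A\Bigl(\sum_yv_y|c_y|^{p_0}\Bigr)^{1/p_0}
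\end{equation}
for all finite sums satisfies
\[
 A\simeq\sup_{x\in X}\|\one_{B_x}\|_w
   \Bigl(\sum_{y\in X}v_y^{1-q_0}|\la_x(y)|^{q_0}\Bigr)^{1/q_0},
\]
with constants depending only on $p$ and $p_0$.
\end{thm}

If $w=b$, then by Lemma~\ref{lem-limit}, \eqref{eq-synth} says that
$\Tr:\dot N^{1,p_0}_v(X)\to\Bpp(\bdy X)$ is defined and bounded. If instead $v$
is the weight \eqref{eq-b} for the exponent $p_0$, then it says that
$\|f\|_w\lesssim\|f\|_{\theta,p_0}$ on $\cS$. When traces exist, this is the
extension theorem from $B^\theta_{p_0,p_0}(\bdy X)$ to $\Nw(X)$. We do not have
a criterion for general weights when $p_0>p$; that range is treated only in the
regular setting of Section~\ref{sect-range}.

\begin{proof}
By \eqref{eq-dual-X} and duality, \eqref{eq-synth} holds for the sums over
$|y|\le n$ if and only if
\[
 \Bigl(\sum_{|y|\le n}v_y^{1-q_0}|\la(y)|^{q_0}\Bigr)^{1/q_0}\le AD(\la)^{1/q}
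\]
for all flows on $X_n$. Since $D(\la_x)^{-1/q}=\|\one_{B_x}\|_w$, it remains to
apply Proposition~\ref{prop-test} and let $n\to\infty$.
\end{proof}

\section{Quasisymmetric mappings}

\emph{In this section, all vertices of $X$ and $Y$ have at least two and at most
$K$ children. Quasisymmetry refers to visual metrics $d_X$ and $d_Y$, but the
measures and ultrametrics defining the norms are arbitrary.}

\medskip

A homeomorphism $\phi:\bdy X\to\bdy Y$ is \emph{quasisymmetric} if, for some
homeomorphism $\eta$ of $[0,\infty)$ and all $\xi$, $\zeta$ and $\chi\ne\xi$,
\[
 \frac{d_Y(\phi(\xi),\phi(\zeta))}{d_Y(\phi(\xi),\phi(\chi))}
 \le\eta\Bigl(\frac{d_X(\xi,\zeta)}{d_X(\xi,\chi)}\Bigr).
\]
Its inverse is then quasisymmetric too. Since $\phi$ need not preserve null
sets, the operator $\phi_\#f=f\circ\phi$ is defined on locally constant
functions, and is extended by continuity when it is bounded.

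\begin{thm}\label{thm-qs}
Let $\phi:\bdy X\to\bdy Y$ be quasisymmetric. Let each of $\|\cdot\|_X$ and
$\|\cdot\|_Y$ be a Besov norm or the trace norm of a nondegenerate weight, with
the same exponent $1\le p<\infty$. Then $\|f\circ\phi\|_X\simeq\|f\|_Y$ for all
locally constant $f$ if and only if
\begin{equation}\label{eq-qs-test}
 \|\one_{\phi(B)}\|_Y\lesssim\|\one_B\|_X\quad\text{and}\quad
 \|\one_{\phi^{-1}(B')}\|_X\lesssim\|\one_{B'}\|_Y
\end{equation}
for all balls $B\subset\bdy X$ and $B'\subset\bdy Y$.
\end{thm}

\begin{example}
Quasisymmetry cannot be omitted when $p>1$. Let $X=Y$, the Besov norm and the
balls $E_i$ be as in the first part of Example~\ref{ex-sharp}. For each $k$, let
$\phi=\phi^{-1}$ reverse the order of the balls $E_i$, $2^k\le i<2^{k+1}$, by
similarities, and let it fix the remaining points. For every ball $B$, the
function $\one_{\phi(B)}$ is a signed sum of at most three characteristic
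functions of balls, so \eqref{eq-qs-test} holds. However,
$f=\sum_{2^k<i<2^{k+1}}\one_{B_{x_i}}$ has norm $\lesssim2^{k/p}$, while
$f\circ\phi$ is $0$ on $E_{2^k-1}$ and $2^k-1$ on $E_{2^k}$, and so has norm
$\gtrsim2^k-1$.
\end{example}

From now on we identify $\bdy Y$ with $\bdy X$ by means of $\phi$, and put
$\Om=\bdy X\cup\{*\}$. Objects belonging to $Y$ are primed. Sections in $X^*$
and $Y^*$ are defined as before, with the points of $\Om$ in place of leaves.
They are finite, so the first inequality in Lemma~\ref{lem-pack} applies to them.

A finite set $\Gamma$ of edges in $X^*$ \emph{separates} $E\subset\bdy X$ if it
meets every geodesic from $E$ to $\Om\setminus E$. In that case
\begin{equation}\label{eq-cut}
 \one_E=\sum_{x\in\Gamma}c_x\one_{B_x}\quad\text{with }|c_x|\le1.
\end{equation}
Indeed, take the increments of the function which is $1$ on the components of
$X^*\setminus\Gamma$ having an end in $E$, and $0$ elsewhere.

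For $y\in Y$, let $G(y)\in X$ be the last vertex common to all rays in $B'_y$,
and let
\[
 W(y)=\{x\ge G(y):|x|\le|G(y)|+N\}.
\]

\begin{lem}\label{lem-cut}
If $N$ is large enough, then the following hold uniformly in $y$.
\begin{enumerate}
\item $B'_y$ is a union of balls $B_x$ with $|x|=|G(y)|+N$.
\item The sets $W(y)$ have bounded size and bounded overlap.
\item Let $p>1$ and let $w$ be nondegenerate. Then the minimum of $\ga(\Gamma)$
over all $\Gamma$ separating $B'_y$ is attained by some $\Gamma(y)\subset W(y)$,
and $\ga(\Gamma(y))\lesssim\|\one_{B'_y}\|_w^p$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\xi\in B'_y$ and $\chi\in\bdy X\setminus B'_y$. There is $\zeta\in B'_y$
with $d_X(\xi,\zeta)=\diam B_{G(y)}$. Since $d_Y(\xi,\zeta)\le d_Y(\xi,\chi)$,
the quasisymmetry of $\phi^{-1}$ gives $d_X(\xi,\chi)\gtrsim\diam B_{G(y)}$.
This proves (a). Different vertices $y$ give different sets $B'_y$, so by (a)
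only boundedly many of them have the same $G(y)$. This implies (b).

The edges in $W(y)$ form a reduction of $X_n$ for large $n$. The part of $\Om$
beyond any terminal edge $e$ is contained in $B'_y$ or disjoint from it. Let
$\Gamma$ separate $B'_y$. For each terminal $e$, replace $\Gamma\cap T_e$ by
$\{e\}$ if it contains a section for $e$, and remove it otherwise. In the latter
case some path from $e$ to $\Om$ avoids $\Gamma$, so the new set still separates
$B'_y$. It lies in $W(y)$, and $\ga(\Gamma)$ has not increased, by
Lemma~\ref{lem-pack}. Thus $\Gamma(y)$ exists.

Finally, let $u$ be the minimizer in \eqref{eq-dual} for $\one_{B'_y}$ on this
reduction, which has $M\lesssim1$ vertices. Some open subinterval of $(0,1)$ of
length $1/M$ contains no value of $u$. The edges on which $u$ jumps over this
interval separate $B'_y$. As $\ga_e\le r_e^{1-p}$, we get
$\ga(\Gamma(y))\le M^p\|\one_{B'_y}\|_w^p$.
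\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-qs}]
The necessity is clear, so assume \eqref{eq-qs-test}. By \eqref{eq-model} we may
assume that both norms are trace norms. By symmetry it suffices to show that
$\|f\|_X\lesssim\|f\|_Y$ for $f\in\cS'_n$, uniformly in $n$. For $p=1$ this
follows from \eqref{eq-finite} and the triangle inequality, so let $p>1$.
Lemma~\ref{lem-cut}, applied in both directions, gives separating sets with
\begin{equation}\label{eq-cuts}
 \ga(\Gamma(y))\lesssim\ga'_y\quad\text{and}\quad\ga'(\Gamma'(x))\lesssim\ga_x.
\end{equation}

Let $r'_y$ be the resistances of $Y_n$. Put $\ell_y=r'_y/R'(y)\le1$ for
$|y|\le n$, $\ell_y=0$ for $|y|>n$, and
\[
 m_x=\ga_x\sum_{y:\,x\in\Gamma(y)}\ell_y.
\]
Let $\la$ be a flow on a network $X_{n'}$ containing all $W(y)$ with $|y|\le n$.
It restricts to a functional on $\cS_n'$. By \eqref{eq-cut}, H\"older's
inequality and \eqref{eq-cuts},
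\[
 D'(\la)=\sum_{|y|\le n}\ell_y(\ga'_y)^{1-q}|\la(\one_{B'_y})|^q
 \lesssim\sum_{|y|\le n}\ell_y\sum_{x\in\Gamma(y)}\ga_x^{1-q}|\la(x)|^q
 =\sum_xm_x\ga_x^{-q}|\la(x)|^q.
\]
In view of Proposition~\ref{prop-pack} and \eqref{eq-dual-X}, it remains to show
that $m([x_0,Z])\lesssim\ga(Z)$ whenever $Z=\{x_1,\ldots,x_k\}$ is a section for
a directed edge $x_0$.

We shall use that for every section $S$ for a directed edge $e$ in $Y^*$,
\begin{equation}\label{eq-pack-Y}
 \sum_{y\in[e,S]}\ell_y\ga'_y\le q\ga'(S).
\end{equation}
Indeed, the part of $[e,S]$ in $Y_n$ is empty or has the form $[e_n,S_n]$, where
$S_n$ is a section in $Y_n$. The first inequality in Lemma~\ref{lem-pack} gives
$\ga'(S_n)\le\ga'(S)$, and the second one then gives \eqref{eq-pack-Y}.

Let $U=[x_0,Z]\setminus\{x_0,\ldots,x_k\}$. Since $m_x\lesssim\ga_x$ and
$\ga_{x_0}\le\ga(Z)$, we only need to prove that
\begin{equation}\label{eq-goal}
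 m(U)=\sum_y\ell_y\ga(\Gamma(y)\cap U)\lesssim\ga(Z),
\end{equation}
and may assume that $U\ne\varnothing$. Direct each $x_i$ away from $U$, and let
$\Om_i$ be the part of $\Om$ beyond it. These sets partition $\Om$. Put
$Z'=\bigcup_{i=0}^k\Gamma'(x_i)$. By \eqref{eq-cuts}, $\ga'(Z')\lesssim\ga(Z)$,
and the edges $y\in Z'$ contribute $\lesssim\ga(Z)$ to \eqref{eq-goal}.

Every other edge $y$ lies in a component $C$ of $Y^*\setminus Z'$. Let $Z'_C$
consist of the edges in $Z'$ adjacent to $C$, so that
$\sum_C\ga'(Z'_C)=2\ga'(Z')$. Let $\bdy C\subset\Om$ consist of the ends of $C$,
together with $*$ if $*\in C$. By the choice of $Z'$, we have
$\bdy C\subset\Om_i$ for some $i=i(C)$. Direct the edges of $C$ away from a
point of $\bdy C$, or from a vertex of $C$ if $\bdy C$ is empty. There are two
cases.

\medskip
\emph{Case}~1. \emph{No point of $\bdy C$ lies beyond $y$.}
Then $Z'_C$ contains a section $S$ for $y$, and all edges of $C$ beyond $y$ lie
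in $[y,S]$. Among the finitely many such $y$ with $\ell_y\ne0$, consider those
not lying beyond any other. Their sections are disjoint. By \eqref{eq-cuts} and
\eqref{eq-pack-Y}, the edges of $C$ in this case contribute
$\lesssim\ga'(Z'_C)$ to \eqref{eq-goal}.

\medskip
\emph{Case}~2. \emph{There are points of $\bdy C$ on both sides of $y$.}
We may assume that $\Gamma(y)$ meets $U$. Then $x_i\in W(y)$. For otherwise
$\Om_i$ would lie beyond a single terminal edge of $W(y)$, and hence on one side
of $y$. Thus, by Lemma~\ref{lem-cut}(b), only boundedly many such $y$ occur for
each $i$, and in particular for each $C$. We claim that
\[
 (\Gamma(y)\setminus U)\cup\{x_i\}\cup\bigcup_{z\in Z'_C}\Gamma(z)
\]
separates $B'_y$. Consider the geodesic in $X^*$ from $\xi\in B'_y$ to
$\zeta\in\Om\setminus B'_y$. If both points lie in $\Om_i$, then it avoids $U$
and so meets $\Gamma(y)\setminus U$. If exactly one of them does, then it
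contains $x_i$. If neither does, then the geodesic between them in $Y^*$, which
contains $y$, must leave $C$ through some $z\in Z'_C$. Exactly one of the two
points then lies in $B'_z$, and the geodesic in $X^*$ meets $\Gamma(z)$. This
proves the claim. The minimality of $\Gamma(y)$ and \eqref{eq-cuts} now give
\[
 \ga(\Gamma(y)\cap U)\lesssim\ga_{x_i}+\ga'(Z'_C).
\]

\medskip
Adding up the two cases, we obtain a total contribution
$\lesssim\sum_{i=0}^k\ga_{x_i}+\ga'(Z')\lesssim\ga(Z)$. This proves
\eqref{eq-goal}.
\end{proof}

\section{Sharp embeddings of Besov spaces for regular trees}\label{sect-range}

\emph{In this section, $X$ and $Y$ are as in the regular case, with branching
numbers $K_X,K_Y\ge2$ and dimensions $Q_X$ and $Q_Y$. Moreover,
$1\le p_X,p_Y<\infty$ and $\theta_X,\theta_Y>0$.}

\medskip

We study the boundedness of
\begin{equation}\label{eq-comp}
 \phi_\#:B^{\theta_Y}_{p_Y,p_Y}(\bdy Y)\longrightarrow B^{\theta_X}_{p_X,p_X}(\bdy X).
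\end{equation}
A quasisymmetry is of \emph{type} $(\alpha_1,\alpha_2)$, where
$0<\alpha_1\le\alpha_2$, if one can take
$\eta(r)=A\max\{r^{\alpha_1},r^{\alpha_2}\}$ for some $A$. Every quasisymmetry
between these boundaries is of some type, by Heinonen~\cite[Theorem~11.3]{Hei}.
We use the normalized exponents
\[
 s=\frac{\theta_Y}{Q_Y},\quad t=\frac{\theta_X}{Q_X},\quad
 a_i=\frac{\alpha_iQ_Y}{Q_X}\quad\text{and}\quad
 \frac1\tau=\max\Bigl\{\frac1{p_X}-\frac1{p_Y},0\Bigr\}.
\]
Let $\nu_x=\nu_X(B_x)$ and $\pi_x=\nu_Y(\phi(B_x))$. Lemma~\ref{lem-cut}(a),
with the trees interchanged, shows that $\pi_x\simeq(\diam\phi(B_x))^{Q_Y}$.
The diameter of a compact set in an ultrametric space is attained at each of its
points, so the type of $\phi$ gives
\begin{equation}\label{eq-pi}
 \Bigl(\frac{\nu_z}{\nu_x}\Bigr)^{a_2}\lesssim\frac{\pi_z}{\pi_x}
 \lesssim\Bigl(\frac{\nu_z}{\nu_x}\Bigr)^{a_1}\quad\text{for }z\ge x.
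\end{equation}
Summing over a level shows that $a_1\le1\le a_2$. We consider the nondegenerate
types, for which both inequalities are strict.

\begin{thm}\label{thm-range}
Assume that $a_1<1<a_2$. Then \eqref{eq-comp} is bounded for every quasisymmetry
$\phi:\bdy X\to\bdy Y$ of type $(\alpha_1,\alpha_2)$ if and only if one of the
following holds\/\textup{:}
\begin{enumerate}
\item $p_Y\le p_X$ and $t\le1/p_X+\min\{a_1(s-1/p_Y),a_2(s-1/p_Y)\}$\textup{;}
\item $p_X<p_Y$, $s>1/p_X$ and $t\le1/p_X+a_1(s-1/p_X)$\textup{;}
\item $p_X<p_Y$, $s<1/p_Y$ and $t\le1/p_Y+a_2(s-1/p_Y)$\textup{;}
\item $p_X<p_Y$, $1/p_Y\le s\le1/p_X$ and $t<s$\textup{;}
\item $1/p_Y<s=t<1/p_X$ and $\log K_X/\log K_Y$ is irrational.
\end{enumerate}
\end{thm}

For $p_X=p_Y$ and $\theta_X,\theta_Y<1$, the sufficiency of (a) is
\cite[Theorem~8.3]{BBGS}. The arithmetic condition in (e) is the obstruction to
biLipschitz equivalence found by Cooper in the appendix to
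Farb--Mosher~\cite{FM}. We begin with a criterion for a single map, of any type.

\begin{prop}\label{prop-J}
For a quasisymmetry $\phi$, the operator \eqref{eq-comp} is bounded if and only
if the numbers $J_x=\nu_x^{1/p_X-t}\pi_x^{s-1/p_Y}$ belong to $\ell^\tau(X)$.
\end{prop}

\begin{proof}
For finitely supported $c=(c_x)$, let $N_X(c)$ be the $\ell^{p_X}$-norm of
$(c_x\nu_x^{1/p_X-t})$, and $N_Y(c)$ the $\ell^{p_Y}$-norm of
$(c_x\pi_x^{1/p_Y-s})$. Then $N_X\lesssim N_Y$ if and only if $J\in\ell^\tau$.
By Lemma~\ref{lem-cut} and \eqref{eq-pi}, each ball of either tree splits into
boundedly many balls of the other tree, of comparable $\nu_Y$-measure, and each
ball is used boundedly many times. Proposition~\ref{prop-model} thus shows that
for $f\in\cS$,
\[
 \|f\|_{\theta_X,p_X}\simeq\inf N_X(c)\quad\text{and}\quad
 \|f\|_{\theta_Y,p_Y}\simeq\inf N_Y(c),
\]
with both infima taken over the representations $f=\sum_xc_x\one_{B_x}$. This
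proves the sufficiency.

Conversely, choose a child $x'$ of each $x$, and let
$f=\sum_xc_x(\one_{B_{x'}}-K_X^{-1}\one_{B_x})$. Then
$\|f\|_{\theta_Y,p_Y}\lesssim N_Y(c)$. If the balls of radius $r$ in $\bdy X$
are those of level $n$, then the sum of the terms with $|x|=n$ is a conditional
expectation of $f-P_rf$. Hence
$E_{p_X}(f,r)^{p_X}\gtrsim\sum_{|x|=n}|c_x|^{p_X}\nu_x$, and so
$\|f\|_{\theta_X,p_X}\gtrsim N_X(c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-range}]
We first prove the sufficiency. In case (a), $J$ is bounded by \eqref{eq-pi}. In
the other cases $\tau<\infty$, and
\[
 J_x^\tau=\nu_x^{\tau(s-t)}\nu_x^{1-\beta}\pi_x^\beta,\quad
 \text{where }\beta=\tau(s-1/p_Y).
\]
In case (d), $0\le\beta\le1$ and so
$\sum_{|x|=n}\nu_x^{1-\beta}\pi_x^\beta\le1$. Thus $J\in\ell^\tau$.

In cases (b) and (c) we may assume that $t$ is maximal. Then
$J_x^\tau=\omega_x\Phi_x$, where
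\[
 (\omega_x,\Phi_x)=
 \begin{cases}
  (\pi_x,(\pi_x/\nu_x^{a_1})^{\beta-1})&\text{in case (b), where }\beta>1,\\
  (\nu_x,(\nu_x^{a_2}/\pi_x)^{-\beta})&\text{in case (c), where }\beta<0.
 \end{cases}
\]
By \eqref{eq-pi}, $\Psi_x:=\sup_{z\ge x}\Phi_z\simeq\Phi_x$, and $\Psi$ is
nonincreasing along rays. On each level below $x$, some $z\ge x$ has
$\pi_z/\pi_x\le\nu_z/\nu_x$, and some $z\ge x$ satisfies the reverse inequality.
Since $a_1<1<a_2$, there is therefore $k$ such that every $x$ has a descendant
$z$ of level $|x|+k$ with $\Psi_z\le\frac12\Psi_x$. Moreover
$\omega_z\gtrsim\omega_x$. It follows that $\sum_{|x|=n}\omega_x\Psi_x$ decays
exponentially in $n$, and $J\in\ell^\tau$.

In case (e), $0<\beta<1$. By Lemma~\ref{lem-cut}(a), $\pi_x=j_xK_Y^{-l_x}$ with
integers $l_x$ and $1\le j_x\le M$, for some fixed $M$. A descending path from
$x$ with $M+1$ vertices contains two with the same $j$. Between these, the
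density $\pi_z/\nu_z$ changes by a factor $K_X^kK_Y^{-l}$ with $1\le k\le M$ and
$l\in\mathbb{Z}$. By the irrationality, such factors stay away from $1$. The
density at a vertex is the mean of the densities at its children. Hence the
probability vectors $(\pi_z/\pi_x)$, indexed by the descendants of level
$|x|+M$, stay away from the uniform vector. Strict concavity and compactness
give $c>0$, independent of $x$, such that
\[
 \sum_{z\ge x,\ |z|=|x|+M}\nu_z^{1-\beta}\pi_z^\beta
 \le(1-c)\nu_x^{1-\beta}\pi_x^\beta.
\]
Again $J\in\ell^\tau$.

\medskip

For the necessity we construct self-similar maps. Fix $a\in(a_1,a_2)$ and a
large $L$. Choose levels $k$ and $l$ with $K_X^k\simeq L$ and $K_Y^l\simeq L^a$,
and partition the two boundaries into the balls of these levels. In each
partition, reserve
\[
 M=\bigl\lfloor\tfrac12\min\{K_X^k,K_Y^l\}\bigr\rfloor\simeq L^{\min\{1,a\}}
\]
balls. Then repeatedly replace a largest unreserved ball by its children. Each
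step adds $K_X-1$ or $K_Y-1$ balls. So for any large $M'$ congruent to $1$
modulo $(K_X-1)(K_Y-1)$, we can arrange that both partitions have exactly $M'$
balls. The unreserved ones then have measure $\simeq1/M'$. Number the balls in
both partitions, with the reserved ones first, and let $\nu_i$ and $\pi_i$ be
their measures. If $L$ and $M'$ are large enough, then
\begin{equation}\label{eq-code}
 \nu_i^{a_2}\le\pi_i\le\nu_i^{a_1},\quad i=1,\ldots,M'.
\end{equation}

Every ball is a scaled copy of the whole boundary. Iterating the partitions thus
codes both boundaries by $\{1,\ldots,M'\}^{\mathbb{N}}$. Let $\phi$ match the
points with equal codes. If the longest common beginning of two codes is
$i_1\ldots i_n$, then the distances in $\bdy X$ and $\bdy Y$ are comparable to
$(\nu_{i_1}\cdots\nu_{i_n})^{1/Q_X}$ and $(\pi_{i_1}\cdots\pi_{i_n})^{1/Q_Y}$,
with constants independent of the codes. By \eqref{eq-code}, $\phi$ is of type
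$(\alpha_1,\alpha_2)$.

On the ball with code $i_1\ldots i_n$ we have $J=J_{i_1}\cdots J_{i_n}$. So if
$J\in\ell^\tau$, then
\[
 1\ge\|(J_i)_{i=1}^M\|_{\ell^\tau}
 \simeq L^{\min\{1,a\}/\tau+t-1/p_X-a(s-1/p_Y)},
\]
with constants independent of $L$. Letting $L\to\infty$, we see that the
boundedness of \eqref{eq-comp} for all $\phi$ of the given type forces
\[
 t\le\frac1{p_X}+a\Bigl(s-\frac1{p_Y}\Bigr)-\frac{\min\{1,a\}}{\tau}
 \quad\text{for all }a\in[a_1,a_2].
\]
The values $a=a_1$ and $a=a_2$ give the inequalities in (a)--(c). If $p_X<p_Y$,
then $a=1$ gives $t\le s$.

It remains to consider $p_X<p_Y$ and $t=s\in[1/p_Y,1/p_X]$ when (e) fails. If
$s$ is an endpoint, then $J_x^\tau$ is $\nu_x$ or $\pi_x$, and every level
contributes $1$ to the sum, for every $\phi$. If $K_X^k=K_Y^l$ for some
$k,l\ge1$, let $\phi$ be built as above from the partitions into balls of levels
$k$ and $l$. Then $\pi_x=\nu_x$ on all levels divisible by $k$, and each of
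these contributes $1$. In both cases $J\notin\ell^\tau$.
\end{proof}

\end{document}
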